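\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbL{\mathbb{L}}
\def\Loc{\mathbf{Loc}}
\def\Locf{\mathbf{Loc}^{\mathrm{f}}}
\def\Locc{\mathbf{Loc}^{\mathrm{c}}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\Ch{\mathbf{Ch}}
\def\dgAlg{\mathbf{dgAlg}}
\def\Fun{\mathbf{Fun}}
\def\AQFT{\mathbf{AQFT}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\LLL{\mathfrak{L}}
\def\QQQ{\mathfrak{Q}}
\def\VVV{\mathfrak{V}}
\def\ZZZ{\mathfrak{Z}}
\def\CCR{\mathfrak{CCR}}
\def\Lan{\operatorname{Lan}}
\def\Sym{\operatorname{Sym}}
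\def\hocolim{\operatorname{hocolim}}
\def\Cl{\mathrm{Cl}}
\def\sk{\vspace{1mm}}

\title{Rectification of the homotopy time-slice axiom on all spacetimes\\
for linear and for two-dimensional AQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that, in every dimension, the ordinary localization of the category of globally hyperbolic spacetimes at the Cauchy morphisms is an $\infty$-localization. Hence every homotopy algebraic quantum field theory (AQFT) that satisfies the homotopy time-slice axiom is equivalent, as a functor to dg-algebras, to a model that satisfies the strict axiom and carries the entire coherent family of relative Cauchy evolutions. We then show that this rectification can be carried out within AQFTs, i.e.\ keeping Einstein causality strict, for all linear theories in every dimension and for all theories in dimension two. No additivity or descent hypothesis is made.
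\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A homotopy algebraic quantum field theory (AQFT) \cite{BSWhomotopy} is a functor from the category $\Loc$ of $m$-dimensional globally hyperbolic spacetimes to dg-algebras for which causally disjoint observables commute. Gauge theories typically send the class $W$ of Cauchy morphisms only to quasi-isomorphisms, a property known as the {\em homotopy time-slice axiom}. The relative Cauchy evolution (RCE) of \cite{BFV} needs actual isomorphisms. This raises the {\em rectification problem}: is such a theory weakly equivalent to one that sends $W$ to isomorphisms?
\sk

Bruinsma, Fewster and Schenkel \cite[Theorem 5.4]{BFS} gave a positive answer for linear theories on the four-object subcategory of $\Loc$ that describes a single metric perturbation. At the end of their Section 3 they proposed the problem on the whole of $\Loc$. Benini, Carmona and Schenkel \cite{BCS} removed linearity on the four-object category. They also treated theories on a fixed spacetime, two-dimensional conformal theories and the dimension $m=1$, and they recorded the case of $\Loc$ with $m\geq 2$ as open. Further results on a fixed spacetime were obtained by calculi of fractions in \cite{BCGS,ACP}.
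\sk

This paper proves three rectification theorems on the whole spacetime category. Theorem \ref{theo:functors} states that $L:\Loc\to\Loc[W^{-1}]$ is an $\infty$-localization for every $m\geq2$. It rectifies the underlying dg-algebra valued functor of an {\em arbitrary} theory, and with it all RCE automorphisms at once. Theorem \ref{theo:linear} solves the rectification problem, including Einstein causality, for {\em all linear theories in every dimension}. Theorem \ref{theo:2d} solves it for {\em all theories in dimension $m=2$}, linear or not and conformal or not. We never assume that a theory is determined by its values on relatively compact regions, and all morphisms of $\Loc$ are allowed.
\sk

Let us also state the limits of these results. The first two allow spacetimes with any number of connected components. The third uses one of the two customary conventions, in which spacetimes are connected \cite{BSchapter} or have finitely many components \cite{FewsterVerch}. For non-linear theories in dimension $m\geq 3$, we do not claim that the rectified functor can be chosen to satisfy strict Einstein causality.
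\sk

Our method is to invert future and past Cauchy extensions in alternation and to show that no step creates higher homotopy. The resulting morphisms into a spacetime $N$ are then recognized as open subsets of a non-Hausdorff spacetime that branches away from $N$. The gluing arguments are modeled on those of Choquet-Bruhat and Geroch \cite{CBG}. The picture of reducing zig-zags by cancellation was suggested by the diagram groups of Guba and Sapir \cite{GubaSapir} and their cube complexes \cite{Farley}, although no result about these is used.
\sk

The paper is organized as follows. Section \ref{sec:prelim} fixes conventions and provides two geometric lemmas. Section \ref{sec:functors} computes the localization and rectifies functors. Section \ref{sec:germs} shows that morphisms of the localized category are determined by their germs. This is the input for the rectification of linear theories in Section \ref{sec:linear}. In Section \ref{sec:2d} we prove that, for $m=2$, pairwise causally disjoint morphisms of the localized category are jointly so, and we deduce the rectification theorem in that dimension. Appendix \ref{app:koszul} recalls the bar homology of partially commutative algebras.


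\section{\label{sec:prelim}Cauchy morphisms and homotopy AQFTs}
Fix $m\geq 2$. A {\em spacetime} is a non-empty, oriented and time-oriented, globally hyperbolic Lorentzian $m$-manifold, and a {\em region} is a causally convex open subset. Local isometries are understood to preserve both orientations. The morphisms of $\Loc$ are the isometries onto regions, which we often write as inclusions. A region, or a morphism onto it, is {\em Cauchy} if the region contains a Cauchy surface. We denote by $\Locc\subseteq\Locf\subseteq\Loc$ the full subcategories of spacetimes that are connected, respectively have finitely many components.
\sk

We use the following standard facts freely, see \cite{ONeill,BernalSanchez}.
\begin{itemize}
\item Regions form a basis of the topology and the causal relation $\leq$ is closed. For $S$ compact and $\Sigma$ a Cauchy surface, $J^\pm(S)$ is closed and $J^\pm(S)\cap J^\mp(\Sigma)$ is compact. A causal curve that stays in a compact set has endpoints. Every spacetime splits as $\bbR\times\Sigma$ with timelike lines and with spacelike, hence acausal, Cauchy slices.
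\item A region is Cauchy if and only if every inextendible causal curve meets it. For regions $U\subseteq V\subseteq N$, the composite inclusion is Cauchy if and only if both inclusions are. The Cauchy development $D(U)$ is the largest region of $N$ in which $U$ is Cauchy.
\item ({\em Rigidity}) Two local isometries agree if they agree on an open set that meets every component of their domain.
\end{itemize}
We write $J=J^+\cup J^-$, and call $S$ a {\em future set} if $J^+(S)=S$ and a {\em past set} if $J^-(S)=S$. Let $W^+\subseteq W$ consist of the Cauchy morphisms onto past sets and $W^-\subseteq W$ of those onto future sets. The factorization $M\subseteq J^+(M)\subseteq N$ shows that $W^+$ and $W^-$ generate $W$.
\sk

A {\em cap} of a spacetime $A$ is a closed future set $K$ such that $K\cap J^-(a)$ is compact for all $a\in A$. Equivalently, $A\setminus K$ is a Cauchy region and a past set. If $A'\subseteq A$ is a region with $J^-(A')=A$, then $A'$ is a future set and the sets $I^-(a')$, $a'\in A'$, cover $A$. In this case, therefore,
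\begin{equation}\label{eqn:caps}
\text{the caps of $A'$ are precisely the caps of $A$ that are contained in $A'$.}
\end{equation}
The time-reversed notion is called a {\em past cap}. All statements below have time-reversed versions, which we use without restating them.

\begin{lem}\label{lem:immersion}
A local isometry $\psi:A\to N$ of spacetimes that restricts to a $\Loc$-morphism on a Cauchy region $B\subseteq A$ is a $\Loc$-morphism.
\end{lem}
\begin{proof}
Let $\Sigma\subseteq B$ be a spacelike Cauchy surface, so that $\psi(\Sigma)$ is acausal in $N$. Let $\gamma$ be an inextendible causal curve through $\psi(p)$ and $\psi(q)$. Its maximal lifts through $p$ and through $q$ are inextendible in $A$, so both meet $\Sigma$. Since $\gamma$ meets $\psi(\Sigma)$ at most once and $\psi|_\Sigma$ is injective, the two lifts coincide. This proves that $\psi$ is injective and that its image is causally convex.
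\end{proof}

\begin{lem}\label{lem:gluing}
Let $B\subseteq A$ belong to $W^+$ and let $B\to E$ be a $\Loc$-morphism. If $P:=E\cup_B A$ is Hausdorff, then it is a spacetime, $E\subseteq P$ belongs to $W^+$ and $A\subseteq P$ is a region. If $J^-_E(B)=E$, then $P$ is Hausdorff.
\end{lem}
\begin{proof}
A past-directed causal curve cannot leave $E$. Indeed, its first point outside $E$ would lie in $A\setminus B$, and so would the points just before it, because $A\setminus B$ is a future set of the open subset $A$. Every inextendible causal curve in $P$ meets $E$, since otherwise it would be an inextendible curve in $A$ that misses $B$. It thus meets $E$ in an initial segment, which is inextendible in $E$ because $P$ is Hausdorff. So Cauchy surfaces of $E$ are Cauchy surfaces of $P$, and $A$ is a region by Lemma \ref{lem:immersion}.

For the last claim, suppose that $b_j\in B$ converges to $e$ in $E$ and to $a$ in $A$. Choose $b\in B$ with $e\in I^-_E(b)$. Eventually $b_j\leq b$, hence $a\leq b$. So $a\in B$ and $a=e$.
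\end{proof}

Let $\CC$ be one of $\Loc$, $\Locf$, $\Locc$ (replaced by a small equivalent category), and let
\begin{equation}
L\,:\,\CC~\longrightarrow~\DD:=\CC[W^{-1}]
\end{equation}
be the ordinary localization, taken to be the identity on objects. We write $f_1\perp f_2$ for $\CC$-morphisms with causally disjoint images. The category $\DD$ carries the smallest symmetric relation $\perp$ that is stable under composition and contains all such pairs \cite{BSWoperad}.

\begin{lem}\label{lem:perp}
Let $\CC$ be $\Loc$ or $\Locf$. Two $\DD$-morphisms $z_i:M_i\to N$ satisfy $z_1\perp z_2$ if and only if they are the restrictions of a $\DD$-morphism $M_1\sqcup M_2\to N$.
\end{lem}
\begin{proof}
Disjoint union preserves $W$, so it descends to a bifunctor on $\DD$ for which the two inclusions are natural. The stated condition is therefore stable under composition. It holds for causally disjoint $\CC$-morphisms, and it implies $z_1\perp z_2$ because the two inclusions are causally disjoint.
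\end{proof}

Let $\bbK$ be a field of characteristic $0$. A {\em homotopy AQFT} on $\CC$ is a functor $\AAA:\CC\to\dgAlg_\bbK$ that satisfies {\em Einstein causality}: the images of $\AAA(f_1)$ and $\AAA(f_2)$ commute in the graded sense whenever $f_1\perp f_2$. These are the algebras in $\Ch_\bbK$ over a colored operad in sets. They form a model category $\AQFT_\infty(\CC)$ whose weak equivalences and fibrations are the objectwise quasi-isomorphisms and surjections. The same holds for $\DD$, and there is a Quillen adjunction \cite{BSWhomotopy}
\begin{equation}\label{eqn:adjunction}
L_!\,:\,\AQFT_\infty(\CC)~\rightleftarrows~\AQFT_\infty(\DD)\,:\,L^\ast\quad.
\end{equation}
A functor on $\CC$ satisfies the {\em homotopy} (respectively {\em strict}) {\em time-slice axiom} if it sends $W$ to weak equivalences (respectively isomorphisms). Everything in the image of $L^\ast$ satisfies the strict axiom. We reserve the symbol $\Lan_L$ for the left Kan extension of plain functors.


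\section{\label{sec:functors}Rectification theorem for functors}
We call a presheaf of sets $Y$ on $\Loc$ {\em admissible} if it has the following two properties.
\begin{enumerate}[({A}1)]
\item Restriction along every Cauchy morphism is injective.
\item If $M=U\cup U'$ for two regions whose intersection is Cauchy in $M$, then sections over $U$ and $U'$ that agree on $U\cap U'$ have a common extension to $M$.
\end{enumerate}
Representable presheaves are admissible, by rigidity and Lemma \ref{lem:immersion}. A presheaf is {\em local} for a class of morphisms if it inverts them. Our first goal is to make an admissible presheaf $Y$ local for $W^+$.
\sk

A {\em presentation} over $M$ is a triple $\xi=(A,K,y)$, where $A$ is a spacetime containing $M$ as a region with $J^-(M)=A$, where $K$ is a cap of $A$, and $y\in Y(A\setminus K)$. A morphism $(A',K',y')\to(A,K,y)$ is a $\Loc$-morphism $A'\to A$ under $M$ that maps $A'\setminus K'$ into $A\setminus K$ and pulls $y$ back to $y'$. By rigidity there is at most one, so the isomorphism classes of presentations form a poset $\mathcal{P}(M)$. We set
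\begin{equation}
T^+Y(M)\,:=\,\pi_0\,\mathcal{P}(M)\quad.
\end{equation}
Restriction to a region $U\subseteq M$ is given by intersecting all data with $J^-_A(U)$, and $y\mapsto(M,\emptyset,y)$ defines a map $Y\to T^+Y$. The time-reversed construction is denoted by $T^-$.
\sk

There are two elementary ways to simplify $\xi=(A,K,y)$. A {\em cut} replaces $A$ by an open future set containing $M\cup K$ and restricts $y$. A {\em thinning} replaces $K$ by a cap $K'\subseteq K$ and $y$ by an extension to $A\setminus K'$. The result of finitely many such steps is a {\em reduct} of $\xi$. Cuts go down in $\mathcal{P}(M)$ and thinnings go up.
\sk

These steps generate the order. Indeed, let $(A',K',y')\leq(A,K,y)$ and join a point $k\in K$ to a point $p\in M$ by a future-directed causal curve. The curve lies in $K$, so its intersection with the open set $A'$ equals its intersection with the compact set $K'\cap J^-(p)$. By connectedness $k\in A'$. Thus $K\subseteq K'$, and $(A',K)$ with the restriction of $y$ is a thinning of the first presentation and a cut of the second.

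\begin{lem}\label{lem:contractible}
Two presentations lie in the same component of $\mathcal{P}(M)$ if and only if they have a common reduct. Every component is weakly contractible.
\end{lem}
\begin{proof}
Suppose that $\xi'$ and $\xi''$ arise from $\xi$ by one step each. Then one further step takes each of them to a common presentation $\xi'\wedge\xi''$ with underlying pair
\begin{equation}\label{eqn:meet}
(A'\cap A'',\,K'\cap K'')\quad.
\end{equation}
For two thinnings this follows from (A1) and (A2), and in the other cases one restricts a section. By filling in a rectangular grid of such squares, any two reducts of $\xi$ have a common reduct $\xi'\wedge\xi''$ with pair \eqref{eqn:meet}. Having a common reduct is therefore a transitive relation, which gives the first claim.

Let $R(\xi)\subseteq\mathcal{P}(M)$ be the subposet of reducts of $\xi$. A step that does not change the underlying pair is trivial, so by \eqref{eqn:meet} an element of $R(\xi)$ is determined by its pair. If $A'\subseteq A''$ and $K'\supseteq K''$, then $\xi'\wedge\xi''$ arises from $\xi'$ by thinnings and from $\xi''$ by cuts, so $\xi'\leq\xi''$. The order of $R(\xi)$ is thus given by these two inclusions, and $\wedge$ is an order-preserving, associative, commutative and idempotent operation.

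A connected poset with such an operation is weakly contractible, by the classical argument for topological semilattices, cf.\ \cite{Taylor}. On each homotopy group $G$, the operation induces a homomorphism $G\times G\to G$ that obeys the same laws. With $\varphi(a):=a\wedge 1$ one has $\varphi\circ\varphi=\varphi$ and $a=a\wedge a=\varphi(a)^2$. Applying $\varphi$ gives $\varphi(a)=1$, hence $a=1$.

For $\xi_1,\dots,\xi_r$ in one component, $R(\xi_1)\cap\dots\cap R(\xi_r)$ is non-empty and closed under taking reducts. It is therefore connected and closed under $\wedge$, hence weakly contractible. Finally, every chain $(A_0,K_0,y_0)\leq\dots\leq(A_p,K_p,y_p)$ consists of reducts of $(A_p,K_0,y_p|_{A_p\setminus K_0})$, which is a presentation by \eqref{eqn:caps}. So the nerves of the $R(\xi)$ cover the nerve of the component, and the nerve lemma applies.
\end{proof}

\begin{lem}\label{lem:lift}
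Let $M\subseteq M'$ belong to $W^-$. A presentation $\xi$ over $M'$ is also one over $M$. If $(A_1,K_1,y_1)$ is a reduct of $\xi$ over $M$, then $A_1$ is Cauchy in $A_1\cup M'$, and $\xi$ has a reduct $(A_1\cup M',K_1,y_1')$ over $M'$ with $y_1'$ extending $y_1$.
\end{lem}
\begin{proof}
We have $M'\subseteq J^-(M)$, and a future-inextendible causal curve that starts in the future set $M'$ meets $M\subseteq A_1$. This gives the first two claims. We lift the steps one at a time. Cuts lift directly. To lift a thinning from $K_1$ to $K_2$, apply (A2) to the regions $(A_1\cup M')\setminus K_1$ and $A_1\setminus K_2$, whose intersection $A_1\setminus K_1$ is Cauchy.
\end{proof}

A map of presheaves of spaces on $\CC$ is a {\em local equivalence} if it induces an equivalence on derived mapping spaces into each $W$-local presheaf of spaces. Local equivalences are closed under composition and homotopy colimits.

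\begin{propo}\label{propo:T}
Let $Y$ be admissible. Then $T^+Y$ is $W^+$-local and admissible. The map $Y\to T^+Y$ is injective, and its restriction to $\CC$ is a local equivalence.
\end{propo}
\begin{proof}
{\em Injectivity.} This follows from Lemma \ref{lem:contractible}, since $(M,\emptyset,y)$ is its own only reduct.

{\em Locality.} Let $M\subseteq M'$ belong to $W^+$. By Lemma \ref{lem:gluing}, a presentation $(A,K,y)$ over $M$ yields the presentation $(A\cup_MM',\,K\cup(M'\setminus M),\,y)$ over $M'$. This assignment is order-preserving, and restriction to $M$ undoes it. Conversely, a presentation $(A',K',y')$ over $M'$ satisfies $A'=J^-(M)\cup_M M'$. It is therefore a thinning of what one obtains by restricting it to $M$ and extending again.

{\em Property (A1).} It remains to treat $M\subseteq M'$ in $W^-$. Suppose that two presentations over $M'$ have a common reduct $(A_1,K_1,y_1)$ over $M$, and lift it in both ways by Lemma \ref{lem:lift}. In either lift, rigidity shows that $A_1\cap M'$ is the largest region of $M'$ to which $M\to A_1$ extends. So the two spacetimes $A_1\cup M'$ are the same, and the sections agree by (A1) for $Y$.

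{\em Property (A2).} By $W^+$-locality and (A1) we may replace $U,U'$ by $J^+(U),J^+(U')$, and so assume that they are future sets. Choose presentations of the two sections and a common reduct $(A_1,K_1,y_1)$ over $U\cap U'$. Its lifts have spacetimes $A_1\cup U$ and $A_1\cup U'$. The union $C\subseteq M$ of $A_1\cap U$ and $A_1\cap U'$ is a Cauchy future set, and $C\to A_1$ is a $\Loc$-morphism by Lemma \ref{lem:immersion}. Any two points of $P:=A_1\cup_CM$ lie together in one of the Hausdorff open sets $A_1\cup U$, $A_1\cup U'$ and $M$. By the time-reversed Lemma \ref{lem:gluing}, $P$ is a spacetime in which $A_1$ is a Cauchy future set. The three open sets are regions by Lemma \ref{lem:immersion}, and $K_1$ is a cap of $P$ by \eqref{eqn:caps}. By (A2) for $Y$, the lifted sections glue to $y\in Y(P\setminus K_1)$. Then $(P,K_1,y)$ presents the required extension.

{\em Local equivalence.} Let $\mathcal{I}$ be the category of all triples $(A,K,y)$ with $A\in\CC$, with $K$ a cap and $y\in Y(A\setminus K)$. Its morphisms are defined as above, but without reference to $M$. The map
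\begin{equation}\label{eqn:hocolim}
\hocolim_{\mathcal{I}}\,\CC(-,A\setminus K)~\longrightarrow~\hocolim_{\mathcal{I}}\,\CC(-,A)
\end{equation}
is a local equivalence. Its source, evaluated at $M$, is the nerve of the category of triples equipped with a morphism $M\to A\setminus K$. Each component of this category has an initial object $(M,\emptyset,y|_M)$, so the source is equivalent to $Y$. The target at $M$ is the nerve of the category of triples equipped with a morphism $M\to A$. This category contains all presentations over $M$, since $J^-(M)$ has no more components than $M$. Intersection with $J^-_A(M)$ is right adjoint to the inclusion of presentations. By Lemma \ref{lem:contractible}, the map \eqref{eqn:hocolim} is therefore equivalent to $Y\to T^+Y$.
\end{proof}

For a spacetime $N$ we now define an increasing sequence of admissible presheaves and its union,
\begin{equation}\label{eqn:tower}
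Y^N_0:=\Loc(-,N)~,\qquad
Y^N_n:=\begin{cases}T^+Y^N_{n-1}&\text{for $n$ odd,}\\ T^-Y^N_{n-1}&\text{for $n\geq2$ even,}\end{cases}
\qquad Y^N:=\bigcup_{n\geq0}Y^N_n\quad.
\end{equation}

\begin{theo}\label{theo:functors}
Let $m\geq2$ and let $\CC$ be $\Loc$, $\Locf$ or $\Locc$.
\begin{enumerate}[(a)]
\item There are natural bijections $\DD(M,N)\cong Y^N(M)$. The functor $L:\CC\to\DD$ is faithful and exhibits $\DD$ as the $\infty$-categorical localization of $\CC$ at $W$.
\item Let $\mathbf{M}$ be a combinatorial model category, e.g.\ $\Ch_\bbK$ or $\dgAlg_\bbK$, and consider the Quillen adjunction $\Lan_L:\Fun(\CC,\mathbf{M})\rightleftarrows\Fun(\DD,\mathbf{M}):L^\ast$ for the projective model structures. Its derived counit is a weak equivalence. Its derived unit is a weak equivalence on every functor that satisfies the homotopy time-slice axiom.
\end{enumerate}
\end{theo}
\begin{proof}
Presheaves of spaces on the $\infty$-localization are the $W$-local presheaves on $\CC$. Under this identification, the presheaf of mapping spaces into $N$ is the $W$-local presheaf that receives a local equivalence from $\CC(-,N)$, see \cite[Chapters 6 and 7]{Cisinski}. By Proposition \ref{propo:T}, infinitely many $Y_n^N$ are $W^+$-local and infinitely many are $W^-$-local, so $Y^N$ is $W$-local. The union in \eqref{eqn:tower} is a homotopy colimit, so $Y_0^N\to Y^N$ is an injective local equivalence. The mapping spaces of the $\infty$-localization are thus the discrete spaces $Y^N(M)$, and it coincides with its homotopy category $\DD$.

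The projective model structures present the functor $\infty$-categories \cite[Proposition 1.3.4.25]{Lurie}. By (a), $L^\ast$ is fully faithful on these, with essential image the functors that invert $W$. This is (b).
\end{proof}

\begin{rem}\label{rem:RCE}
Let $\AAA$ be any homotopy AQFT with the homotopy time-slice axiom and put $\BBB:=\bbL\Lan_L\AAA\in\Fun(\DD,\dgAlg_\bbK)$. A metric perturbation $(M,h)$ determines an automorphism $r_{(M,h)}$ of $M$ in $\DD$, see \cite[Section 2]{BFS}. The maps $\mathrm{RCE}_{(M,h)}:=\BBB(r_{(M,h)})$ are strict dg-algebra automorphisms of the single model $L^\ast\BBB\simeq\AAA$. They obey every relation that holds in $\DD$, in particular the compatibilities of \cite[Section 3.4]{FewsterVerch}.
\end{rem}

We shall need to know how \eqref{eqn:tower} depends on $N$.

\begin{propo}\label{propo:mono}
Let $U\subseteq N$ be a region with $D(U)=U$. Then $Y^U\to Y^N$ is injective and $Y^U\cap Y_n^N=Y_n^U$ for all $n$. In particular, every morphism of $\DD$ is a monomorphism.
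\end{propo}
\begin{proof}
Call a subpresheaf $Y'$ of an admissible presheaf $Y$ {\em closed} if it contains each section whose restriction along some Cauchy morphism lies in $Y'$. Then $Y'$ is admissible, and all $Y$-reducts of a $Y'$-presentation are $Y'$-presentations. By Lemma \ref{lem:contractible}, $T^+Y'\to T^+Y$ is injective and $T^+Y'\cap Y=Y'$. Moreover, $T^+Y'$ is closed in $T^+Y$: for morphisms in $W^+$ this follows from locality, and for those in $W^-$ from Lemmas \ref{lem:contractible} and \ref{lem:lift}. Since $Y_0^U$ is closed in $Y_0^N$, the first two claims follow by induction. Every $\DD$-morphism is a composite of isomorphisms and such inclusions $U\subseteq N$.
\end{proof}


\section{\label{sec:germs}The branched spacetime of germs}
In this section we take $\CC=\Loc$. By Theorem \ref{theo:functors}~(a), the other two localizations are full subcategories of this $\DD$.
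\sk

Fix a spacetime $N$ and consider pairs $(z,p)$ of a $\DD$-morphism $z:M\to N$ and a point $p\in M$. We identify $(z,p)$ with $(z',p')$ if there are $\Loc$-morphisms $f,f'$ from a common spacetime, taking one of its points to $p$ and $p'$ respectively, such that $zf=z'f'$. Let $X=X_N$ be the set of equivalence classes. Each $z$ induces a map $M\to X$, which is injective because $z$ is a monomorphism and $L$ is faithful. The transition maps are isometries between open subsets. They make $X$ a time-oriented Lorentzian manifold, which need not be Hausdorff or second countable.
\sk

We call $z$ a {\em chart} and identify $M$ with its open image in $X$. Until Theorem \ref{theo:germs}, the morphism $z$ is part of the data of a chart. Two charts agree near each common point, and regions of charts are charts. A $\DD$-morphism $u:Q\to N$ induces an open isometric embedding $X_Q\to X_N$, again because $u$ is a monomorphism. In particular, $X_U\subseteq X$ for each region $U\subseteq N$.
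\sk

The {\em length} of a chart $z$ is the least $n$ with $z\in Y^N_n$. The {\em level} of a point is the least length of a chart through it. The points of level $\leq\ell$ form an open set $X_\ell$, and $X_0=N$. A point of level $\ell\geq1$ is {\em positive} if the $\ell$-th step of \eqref{eqn:tower} is $T^+$, and {\em negative} otherwise. By Lemma \ref{lem:immersion} and (A1),
\begin{equation}\label{eqn:zero}
\text{a chart contained in $N$ has length $0$ if one of its Cauchy regions does.}
\end{equation}

An {\em $n$-presentation} of a chart $M$ of length $\leq n$ is a presentation of it with respect to $Y^N_{n-1}$. Since $Y^N$ is $W$-local, this amounts to a pair $(A,K)$ of a chart $A=J^-_A(M)$ that extends $M$ and a cap $K$ such that $A\setminus K$ has length $\leq n-1$. The chart of a reduct is a region of $A$. Here and below we write out the case in which the $n$-th step is $T^+$, without using the parity of $n$. The other case follows by reversing time and exchanging the words positive and negative.

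\begin{lem}\label{lem:persist}
Let $V$ be a chart of length $\leq\ell$, and let $x\leq p$ in $V$ with $x$ positive of level $\ell$. Then $x$ lies in the cap of every $\ell$-presentation of every region $V'\subseteq V$ that contains $p$.
\end{lem}
\begin{proof}
The restriction to $V'$ of an $\ell$-presentation of $V$ contains $x$. A point of level $\ell$ in an $\ell$-presentation must lie in the cap, so it survives in all reducts. Any other $\ell$-presentation of $V'$ contains one of these reducts, by Lemma \ref{lem:contractible}.
\end{proof}

\begin{lem}\label{lem:curves}
\begin{enumerate}[(a)]
\item On a future-directed causal curve in $X$ that starts at a positive point, all points are positive and the level is non-decreasing.
\item A causal curve in $X$ has at most one past endpoint that is not negative.
\end{enumerate}
\end{lem}
\begin{proof}
In Lemma \ref{lem:persist} the point $p$ has level $\ell$, since otherwise a small $V'$ would have an $\ell$-presentation with empty cap. So along a causal curve the level is constant for a short time after each positive point and, symmetrically, for a short time before each negative point.

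For (a), let $t$ be the supremum of the parameters up to which the claim holds. The $X_\ell$ are open, so the level at $t$ is at least as large as the earlier ones. The point at $t$ is not negative, as the points just before it are positive. It is thus positive, and the claim persists beyond $t$ unless the curve ends there.

For (b), an endpoint that is not negative has the same level as the adjacent part of the curve. So two such endpoints have the same level $\ell$. If $\ell=0$, they coincide because $N$ is Hausdorff. Otherwise choose charts of length $\ell$ around them, and a point $p$ of the curve such that the part up to $p$ lies in both charts. The charts agree on a region $V'\ni p$. By Lemma \ref{lem:persist}, both endpoints lie in a presentation of $V'$, which is open and Hausdorff.
\end{proof}

We call an open set $O\subseteq X$ {\em star-shaped} if $O\cap N$ is causally convex in $N$ and if, for every future-directed causal curve from $x$ to $x'$,
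\begin{equation}
x\text{ positive and }x'\in O~\Longrightarrow~x\in O\quad,\qquad
x'\text{ negative and }x\in O~\Longrightarrow~x'\in O\quad.
\end{equation}
Finite intersections of star-shaped sets are star-shaped. By Lemma \ref{lem:curves}~(a), so are $X_\ell$ and $O\cup X_\ell$ for star-shaped $O$.

\begin{lem}\label{lem:convex}
For each region $U\subseteq N$, the set $X_U$ is star-shaped and $X_U\cap N=D(U)$. All star-shaped sets and all charts are causally convex in $X$.
\end{lem}
\begin{proof}
We may assume $U=D(U)$. Then $X_U\cap N=U$ by Proposition \ref{propo:mono}. Suppose that a future-directed causal curve from a positive point to $X_U$ is not contained in $X_U$. Its last point $x$ outside $X_U$ is positive, say of level $\ell$. Choose a chart $V\ni x$ of length $\ell$ and a slightly later point $p$ of the curve. A small region $V'\subseteq V$ around $p$ belongs to $Y^U\cap Y^N_\ell=Y^U_\ell$, so it has an $\ell$-presentation inside $X_U$. Lemma \ref{lem:persist} gives the contradiction $x\in X_U$. Together with the time-reversed argument, this shows that $X_U$ is star-shaped.

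Consider a causal curve with endpoints in a star-shaped set $O$. By Lemma \ref{lem:curves}~(a), it consists of a negative initial part, a relatively open middle part in $N$ and a positive final part, any of which may be empty. The first and last parts lie in $O$ by definition. Since $O$ is open, the middle part lies in $O\cap N$ near both of its ends, and hence entirely.

Thus $X_U\subseteq X_N$ is causally convex. By composition, so is the image of $X_M\to X_N$ for every $\DD$-morphism $M\to N$. Finally, $M$ is star-shaped in $X_M$, hence causally convex.
\end{proof}

In particular, the intersection of two charts is a region of each of them. Lemma \ref{lem:gluing} and $W$-locality of $Y^N$ now give the following.

\begin{lem}\label{lem:union}
Let $E$ and $V$ be charts such that $E\cup V$ is Hausdorff and $E\cap V$ is a Cauchy past set in $V$. Suppose that the two charts agree on a Cauchy region of $E\cap V$. Then $E\cup V$ is a chart that extends both, and $E$ is a Cauchy past set in it.
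\end{lem}

The next lemma is our tool for removing superfluous parts of a cap.

\begin{lem}\label{lem:removal}
Let $(A,K)$ be an $n$-presentation and let $F\subseteq A$ be a past set without positive points. If $n\geq2$, assume that there are an $(n-1)$-presentation $(E,H)$ of $B:=A\setminus K$ and a Cauchy surface $\Sigma$ of $E\setminus H$ with the following property:
\begin{itemize}
\item[$(\ast)$] No timelike curve in $A\cap E$ has one future endpoint in $F\setminus E$ and another one in $J^-_E(\Sigma)$.
\end{itemize}
Then $(A,K)$ has a thinning $(A,K')$ with $K'\cap F=\emptyset$.
\end{lem}
\begin{proof}
The set $A\setminus X_{n-1}$ is a closed future set contained in $K$, and it misses $F$. For $n=1$ we take it as $K'$, using \eqref{eqn:zero}.

Let $n\geq2$, so that $E=J^+_E(B)$ and $H$ is a past cap. The region $C:=A\cap E$ contains $B$ and is therefore a past set in both $A$ and $E$. Taking the closure in $A$, put
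\begin{equation}
Z\,:=\,\overline{C\cap J^-_E(\Sigma)}\setminus C~\subseteq~K\quad,\qquad
K'\,:=\,J^+_A(Z)\cup(A\setminus X_{n-1})\quad.
\end{equation}
The set $J_A^+(Z)$ is closed because each $Z\cap J^-_A(a)$ is compact. So $K'\subseteq K$ is a cap, and it misses $C$.

Let $\gamma:[0,1)\to A$ be a timelike curve with future endpoint $x\in Z$. Each $\gamma(t)$ is in the past of a point of $C\cap J^-_E(\Sigma)$. Hence $\gamma$ runs in $C$ and in the compact set $J_E^+(\gamma(0))\cap J_E^-(\Sigma)$, where it has a future endpoint. By $(\ast)$, $x\notin F$. Since $F$ is a past set, $K'\cap F=\emptyset$.

It remains to show that $V:=A\setminus K'$ has length $\leq n-1$. Put $E':=B\cup I^-_E(\Sigma)$, an open past set of $E$ that contains $H$. Suppose that a sequence in $V\cap E'$ converges to $x\in V$ and to $x'\in E'$. If $x'\in B$, both limits lie in $A$. Otherwise the sequence is eventually in $C\cap J_E^-(\Sigma)$, and $x\notin Z$ forces $x\in C$, so both limits lie in $E$. In either case $x=x'$. By Lemma \ref{lem:union}, $P:=E'\cup V$ is a chart in which $E'$ is a Cauchy past set.

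By \eqref{eqn:caps}, $H$ is a past cap of $P$. The chart $P\setminus H$ contains the Cauchy past set $E'\setminus H$, which has length $\leq n-2$. If $n\geq3$, then $Y^N_{n-2}$ is $W^+$-local, so $P\setminus H$ has length $\leq n-2$. If $n=2$, each point of $P\setminus H\subseteq X_1$ lies in the future of a point of level $0$. Points of level $1$ are negative in this case, so $P\setminus H\subseteq N$ by Lemma \ref{lem:curves}~(a), and \eqref{eqn:zero} gives the same conclusion. Hence $P$, and with it $V$, has length $\leq n-1$.
\end{proof}

\begin{propo}\label{propo:star}
Let $O$ be star-shaped and $n\geq1$. Every chart $M\subseteq O$ of length $\leq n$ has an $n$-presentation $(A,K)$ with $A\subseteq O$.
\end{propo}
\begin{proof}
We argue by induction on $n$, for all $O$ simultaneously. Put $O_\ell:=O\cup X_\ell$ and $O_{-1}:=O$. Every $n$-presentation lies in $O_n$. It therefore suffices to turn an $n$-presentation with $A\subseteq O_\ell$, $\ell\geq0$, into one that lies in $O_{\ell-1}$.

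The closed set $F:=A\setminus O_{\ell-1}$ misses $M$ and consists of points of level $\ell$. Since $A=J^-_A(M)$ and $O_{\ell-1}$ is star-shaped, $F$ has no positive points. It is a past set because $O_{\ell-1}$ is causally convex.

If $n\geq2$, the induction hypothesis provides an $(n-1)$-presentation $(E,H)$ of $A\setminus K$ with $E\subseteq O_\ell$. Let a timelike curve in $A\cap E$ have future endpoints $x\in F$ and $x'\in E$. The curve lies in $F$ and $O_{\ell-1}$ is open, so $x'\notin O_{\ell-1}$. Thus $x'$ has the same level $\ell$ as $x$, and neither is positive. The time-reversed Lemma \ref{lem:curves}~(b) gives $x=x'\in E$. So $(\ast)$ holds for any $\Sigma$.

By Lemma \ref{lem:removal} we can thin $K$ until it misses $F$. We then cut $A$ down to $A\setminus F$.
\end{proof}

\begin{theo}\label{theo:germs}
\begin{enumerate}[(a)]
\item Every chart contained in a star-shaped set $O$ factors in $\DD$ through the region $O\cap N$. In particular, $O\subseteq X_{O\cap N}$.
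\item Two $\DD$-morphisms $z,z':M\to N$ that induce the same map $M\to X_N$ are equal.
\end{enumerate}
\end{theo}
\begin{proof}
Statement (a) is clear for length $0$. Otherwise take a presentation $(A,K)$ inside $O$. By induction $A\setminus K$ factors through $O\cap N$, and so does $A$, because $A\setminus K\subseteq A$ is invertible in $\DD$. The same induction with $O=N$, together with \eqref{eqn:zero}, shows that every chart contained in $N$ has length $0$.

Let $u:Q\to N$ be a $\DD$-morphism. We claim that each chart contained in the image of $X_Q$ factors through $u$. For inclusions of regions this follows from (a) and Lemma \ref{lem:convex}, and for isomorphisms it is trivial. It passes to composites because the maps $X_Q\to X_N$ are injective.

In (b) we thus have $z=z'w$ for some $w:M\to M$, which induces the canonical inclusion $M\to X_M$. By the first paragraph $w$ has length $0$, so it is the identity.
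\end{proof}

From now on a chart is simply a certain open subset of $X$, and the agreement required in Lemma \ref{lem:union} is automatic. Moreover, the morphism $M_1\sqcup M_2\to N$ in Lemma \ref{lem:perp} is unique, i.e.
\begin{equation}\label{eqn:pairs}
\DD(M_1\sqcup M_2,N)~\cong~\big\{(z_1,z_2)\in\DD(M_1,N)\times\DD(M_2,N)\,:\,z_1\perp z_2\big\}\quad.
\end{equation}


\section{\label{sec:linear}Rectification theorem for linear homotopy AQFTs}
Following \cite{LinearYM,BFS}, a {\em linear} homotopy AQFT on $\CC$ is determined by a functor $\LLL:\CC\to\Ch_\bbK$ and a natural chain map $\tau:\LLL\wedge\LLL\to\bbK$ that vanishes on pairs coming from causally disjoint morphisms. The theory $\CCR(\LLL,\tau)$ assigns to $M$ the tensor algebra of $\LLL(M)$ modulo the graded commutation relations $[a,b]=\tau(a\wedge b)\,1$.

\begin{theo}\label{theo:linear}
Let $m\geq2$ and let $\CC$ be $\Loc$, $\Locf$ or $\Locc$. Let $\CCR(\LLL,\tau)$ be a linear homotopy AQFT on $\CC$ such that $\LLL$ satisfies the homotopy time-slice axiom. Then there are weak equivalences
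\begin{equation}\label{eqn:zigzag}
\CCR(\LLL,\tau)~\overset{\sim}{\longleftarrow}~\AAA'~\overset{\sim}{\longrightarrow}~\AAA^{\mathrm{st}}
\end{equation}
in $\AQFT_\infty(\CC)$, where $\AAA^{\mathrm{st}}$ satisfies the strict time-slice axiom.
\end{theo}
\begin{proof}
A pair $(\LLL,\tau)$ on $\Locc$ extends to $\Locf$ by orthogonal direct sums over components. So we may assume that $\CC$ is $\Loc$ or $\Locf$.
\sk

{\em Step 1: Linear observables.} Choose a cellular cofibrant replacement $q:\QQQ\to\LLL$ and put $\VVV:=\Lan_L\QQQ$. As graded functors,
\begin{equation}
\QQQ=\bigoplus_g\bbK[\CC(M_g,-)]\,e_g\quad,\qquad\VVV=\bigoplus_g\bbK[\DD(M_g,-)]\,e_g\quad,
\end{equation}
where the generators are well-ordered and the differential of each involves only earlier ones. By Theorem \ref{theo:functors}, the unit $\eta:\QQQ\to L^\ast\VVV$ is a weak equivalence.
\sk

{\em Step 2: Tensor squares.} A pair of morphisms $M\to N\leftarrow M'$ in $\CC$ factors through the causally convex hull of its images. By rigidity,
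\begin{equation}\label{eqn:hulls}
\CC(M,-)\times\CC(M',-)~\cong~\coprod_P\CC(P,-)\quad,
\end{equation}
where $P$ runs over the isomorphism classes of cospans $M\to P\leftarrow M'$ in which $P$ is the hull of the two images. Hence the objectwise tensor product $\QQQ\otimes\QQQ$ is again cellular. The canonical map
\begin{equation}
\phi\,:\,\Lan_L(\QQQ\otimes\QQQ)~\longrightarrow~\VVV\otimes\VVV
\end{equation}
is adjoint to the weak equivalence $\eta\otimes\eta$. So it represents the derived counit and is a weak equivalence.

It is also injective. It maps basis elements to basis elements, sending a cospan $P$ together with $u\in\DD(P,N)$ to the two restrictions of $u$. By Lemma \ref{lem:convex}, the chart $u$ has as its image the causally convex hull in $X_N$ of these two restrictions. They therefore determine the cospan and, by Theorem \ref{theo:germs}~(b), also $u$.

Let $I(\QQQ)\subseteq\QQQ\otimes\QQQ$ be the subcomplex spanned by the $fe_g\otimes f'e_{g'}$ with $f\perp f'$, and define $I(\VVV)$ in the same way. The former corresponds to the summands $P=M_g\sqcup M_{g'}$ in \eqref{eqn:hulls}. By \eqref{eqn:pairs}, $\phi$ restricts to an isomorphism $\Lan_LI(\QQQ)\cong I(\VVV)$. Write $\Lambda(\QQQ)$ for $\QQQ\wedge\QQQ$ modulo the image of $I(\QQQ)$, and likewise $\Lambda(\VVV)$. Passing to quotients and antisymmetrizing, which is exact in characteristic $0$, we obtain an injective weak equivalence $\Lan_L\Lambda(\QQQ)\to\Lambda(\VVV)$.
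\sk

{\em Step 3: Commutators.} The form $q^\ast\tau$ factors through $\Lambda(\QQQ)$. Let $\ZZZ:\DD\to\Ch_\bbK$ be the pushout of
\begin{equation}
\bbK~\longleftarrow~\Lan_L\Lambda(\QQQ)~\longrightarrow~\Lambda(\VVV)\quad,
\end{equation}
where the left map is adjoint to $q^\ast\tau$. By Step 2, $\iota:\bbK\to\ZZZ$ is an injective weak equivalence. The induced form $\sigma:\VVV\wedge\VVV\to\ZZZ$ vanishes on $\perp$-pairs and pulls back along $\eta$ to $\iota\circ q^\ast\tau$.

Regard $\VVV\oplus\ZZZ$ as a functor to dg Lie algebras, with bracket $\sigma$ and with $\ZZZ$ central. Using the enveloping algebra $\mathcal{U}$, define
\begin{equation}
\BBB\,:=\,\mathcal{U}(\VVV\oplus\ZZZ)\big/\big(\iota(1)-1\big)\,:\,\DD~\longrightarrow~\dgAlg_\bbK\quad.
\end{equation}
This functor satisfies Einstein causality, as one checks on generators. We set $\AAA':=\CCR(\QQQ,q^\ast\tau)$ and $\AAA^{\mathrm{st}}:=L^\ast\BBB$. The maps $q$ and $\eta$ induce the two morphisms in \eqref{eqn:zigzag}.

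Filter the three theories by the number of factors from $\LLL$, $\QQQ$ and $\VVV$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded maps are objectwise
\begin{equation}
\Sym\LLL~\longleftarrow~\Sym\QQQ~\longrightarrow~\mathfrak{R}\otimes\Sym\VVV\quad,\qquad
\mathfrak{R}:=\Sym\ZZZ\big/\big(\iota(1)-1\big)\quad.
\end{equation}
Each $\ZZZ(N)$ is the direct sum of $\iota(\bbK)$ and an acyclic complex, and $\Sym$ preserves quasi-isomorphisms. So $\bbK\to\mathfrak{R}$ and both graded maps are quasi-isomorphisms. The filtrations are exhaustive and bounded below, which completes the proof.
\end{proof}

\begin{rem}
In contrast to the strict model of \cite{BFS}, the commutators of linear observables in $\AAA^{\mathrm{st}}$ take values in a central complex $\ZZZ\simeq\bbK$ and not in $\bbK$ itself. To include $\ast$-involutions, construct $\VVV$, $\ZZZ$ and $\sigma$ over $\bbR$, complexify, use the bracket $\mathrm{i}\,\sigma$ and declare the real generators self-adjoint. The theorem applies in particular to linear Yang--Mills theory \cite{LinearYM}. It gives one model of that theory on all spacetimes in which Einstein causality, the time-slice axiom and all relations between RCE automorphisms hold strictly.
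\end{rem}


\section{\label{sec:2d}Rectification theorem in two spacetime dimensions}
Commutation relations involve only pairs of observables, which is why \eqref{eqn:pairs} was sufficient above. General theories require its analog for arbitrarily many morphisms. We prepare for it with four lemmas that hold in every dimension, keeping the setting of Section \ref{sec:germs}.

\begin{lem}\label{lem:compact}
Let $(A,K)$ be an $n$-presentation and let $S\subseteq A$ be a compact set without positive points. Then $(A,K)$ has a thinning whose cap misses $S$.
\end{lem}
\begin{proof}
We use induction on $n$ and apply Lemma \ref{lem:removal} to $F:=J^-_A(S)$, which has no positive points. For $n=1$ there is nothing to check. Otherwise choose an $(n-1)$-presentation $(E,H)$ of $B=A\setminus K$ and, taking the closure in $E$, put $G:=\overline{F\cap E}\setminus A$. Choose a finite set $S_0\subseteq B$ such that $I^+_A(S_0)$ contains the compact set $F\cap K$.

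Let $x'\in G$. A timelike curve in $E$ with future endpoint $x'$ runs in $F\cap E$, because this is a past set of $E$. Being confined to $J^-_A(S)$, it has a future endpoint $x\in F$. We have $x\neq x'$, so $x'$ is positive by the time-reversed Lemma \ref{lem:curves}~(b). Furthermore $x\notin E$, so $x\in F\cap K$ and hence $x'\in J^+_E(S_0)$.

Thus $G\cap H$ is compact and has no negative points. By the time-reversed induction hypothesis we may thin $H$ so that it misses $G$. Since $G\subseteq J_E^+(S_0)$ meets the past of each Cauchy surface in a compact set, the time coordinate of a splitting of $E\setminus H$ is bounded below on $G$. So some Cauchy surface $\Sigma$ of $E\setminus H$ satisfies $G\cap J^-_E(\Sigma)=\emptyset$. If a timelike curve in $A\cap E$ has a future endpoint in $F\setminus E$, then any future endpoint of it in $E$ lies in $G$. This verifies $(\ast)$.
\end{proof}

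For compact $S\subseteq N$, let $S^\perp\subseteq X$ be the set of points $x$ such that $S\cup\{x\}$ is contained in a chart and no causal curve joins $x$ to $S$.

\begin{lem}\label{lem:complement}
For compact sets $S_1,\dots,S_k\subseteq N$ one has $S_1^\perp\cap\dots\cap S_k^\perp\subseteq X_U$, where $U:=N\setminus J_N(S_1\cup\dots\cup S_k)$.
\end{lem}
\begin{proof}
Charts are causally convex, so $S^\perp$ is open and $S^\perp\cap N=N\setminus J_N(S)$. By Theorem \ref{theo:germs}~(a), it suffices to show that $S^\perp$ is star-shaped. By symmetry we consider only a future-directed causal curve $\gamma$ from a positive point $y$ to $x\in S^\perp$. The point $y$ is not in the future of $S$, since $x$ is not. It is not in the past of $S$ by Lemma \ref{lem:curves}~(a).

We show that $S\cup\{y\}$ lies in a chart, by induction on the length $n$ of a chart that contains $S$ and a point $x_0$ of $\gamma$. Here $n\geq1$, because $x_0$ is positive. Let $(A,K)$ be an $n$-presentation of this chart. If the $n$-th step of \eqref{eqn:tower} is $T^-$, the time-reversed Lemma \ref{lem:compact} removes $S\cup\{x_0\}$ from $K$, and the induction hypothesis applies to $A\setminus K$.

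Suppose that the step is $T^+$ and that $y\notin A$. Let $\gamma'$ be the part of $\gamma$ after its last point outside $A$. Either $\gamma'$ is past-inextendible in $A$, or it has a second past endpoint $x_1\in A$, which is negative by Lemma \ref{lem:curves}~(b). Use Lemma \ref{lem:compact} to remove $S$, and in the second case also $x_1$, from $K$. In both cases $A\setminus K$ then contains $S$ and a point of $\gamma$.
\end{proof}

\begin{lem}\label{lem:base}
Every compact subset $S$ of a chart is contained in a chart that is an isomorphism in $\DD$.
\end{lem}
\begin{proof}
We use induction on the length, taking $N$ itself for length $0$. Let $(A,K)$ be a presentation. Choose a compact set $S'\subseteq A$ and a Cauchy surface $\Sigma\subseteq A\setminus K$ such that $S\subseteq V:=I^-_A(S')\cap I^+_A(\Sigma)$. By induction, the compact set $S_1:=J^-_A(S')\cap\Sigma$ lies in a chart $N_1$ that is an isomorphism.

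Since $A$ is causally convex in $X$, the closed set $J^+_{N_1}(S_1)\setminus A$ is a future set, hence a cap of $N_1$. Let $E$ be its complement, so that $V\cap E=V\cap N_1$. A past-inextendible causal curve in $V$ has a past endpoint in $S_1$. It follows that $V\cap E$ is Cauchy in $V$ and, by causal convexity of $N_1$, a past set in $V$. It also follows that $V\cap E\subseteq J^+_{N_1}(S_1)$, so the closure of $V\cap E$ in $E$ lies in $A$. Hence $E\cup V$ is Hausdorff. By Lemma \ref{lem:union} it is a chart, and it is an isomorphism because it shares the Cauchy region $E$ with $N_1$.
\end{proof}

\begin{lem}\label{lem:add}
Let $U,V\subseteq N$ be causally disjoint regions. For every chart $M\subseteq X_U\cup N$, the set $M\cup V$ is contained in a chart.
\end{lem}
\begin{proof}
The set $O:=X_U\cup N$ is star-shaped. The open sets $J_N(V)$ and $X_U$ are disjoint, because $D(U)$ is causally disjoint from $V$. A causal curve in $O$ that starts in $V$ stays in $N$: its first point outside $N$ would lie in $X_U$, and so would some earlier point of $J_N(V)$. Consequently, if $M\cup V$ lies in a chart contained in $O$, then its causally convex hull is a chart $\widehat{M}\subseteq M\cup J_N(V)$.

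We prove that $\widehat{M}$ exists by induction on the length, the case of length $0$ being clear. Take a presentation with $A\subseteq O$ by Proposition \ref{propo:star}, and put $B=A\setminus K$. The region $A\cap\widehat{B}$ contains $B$, so it is a Cauchy past set in $A$. A point of $\widehat{B}\setminus A\subseteq J_N(V)$ is separated by open sets from all other points of $N$ and from all points of $X_U$. Hence $\widehat{B}\cup A\subseteq O$ is Hausdorff. By Lemma \ref{lem:union} it is a chart, and it contains $M\cup V$.
\end{proof}

\begin{propo}\label{propo:flag}
Let $m=2$ and $M_1,\dots,M_k\in\Locf$. Restriction defines a bijection
\begin{equation}\label{eqn:flag}
\DD(M_1\sqcup\dots\sqcup M_k,N)~\cong~\Big\{(z_i)\in\prod_{i=1}^k\DD(M_i,N)\,:\,z_i\perp z_j\text{ for all }i\neq j\Big\}\quad.
\end{equation}
\end{propo}
\begin{proof}
Theorem \ref{theo:germs}~(b) gives injectivity. It also allows us, in proving surjectivity, to pass to components and assume that each $M_i$ is connected. We regard the $M_i$ as charts. By Lemmas \ref{lem:perp} and \ref{lem:convex}, each $M_i\cup M_j$ is a chart, and no causal curve in $X$ joins $M_i$ to $M_j$ for $i\neq j$. Choose spacelike Cauchy surfaces $\Sigma_i\subseteq M_i$ and points $p_i\in\Sigma_i$.

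It suffices to find a chart $P$ that contains all $\Sigma_i$. Indeed, the $P\cap M_i$ are then mutually causally disjoint regions of $P$, and they are Cauchy in the $M_i$. So the chart $\bigsqcup_i(P\cap M_i)$ extends to the required morphism on $\bigsqcup_iM_i$.
\sk

{\em Step 1: We may assume that all $p_i$ lie in $N$.} The problem does not change if $N$ is replaced by a chart that is an isomorphism. By Lemma \ref{lem:base} we can arrange $p_1\in N$. Suppose that $p_1,\dots,p_j\in N$. For $i\leq j$, choose regions $V_i$ and compact sets $S_i$ with
\begin{equation}\label{eqn:neighborhoods}
p_i\,\in\,V_i\,\subseteq\,S_i\,\subseteq\,N\cap M_i\quad.
\end{equation}
By Lemma \ref{lem:complement}, $p_{j+1}\in X_U$ for $U=N\setminus J_N(\bigcup_iS_i)$. Lemma \ref{lem:add}, applied to a small chart around $p_{j+1}$ and to $V=\bigcup_iV_i$, gives a chart that contains $p_1,\dots,p_{j+1}$. Now use Lemma \ref{lem:base} again.
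\sk

{\em Step 2: Some chart $Q$ contains all $\Sigma_i\setminus\{p_i\}$.} Put $U:=N\setminus J_N(\{p_1,\dots,p_k\})$ and denote its components by $U_a$. We have $D(U)=U$ and hence $D(U_a)=U_a$. By following components along a zig-zag, one sees that a $\DD$-morphism from a connected spacetime to $U$ factors through a unique $U_a$. So $X_U$ is the disjoint union of the open sets $X_{U_a}$. By Lemma \ref{lem:complement}, each component of $\Sigma_i\setminus\{p_i\}$ lies in one $X_{U_a}$. Near $p_i$ it lies in $X_{U_a}\cap N=U_a$, so $p_i$ belongs to the closure of $U_a$.

Here we use $m=2$. In a splitting $N\cong\bbR\times\Sigma$, the $p_i$ lie on distinct timelike lines, all of which $U_a$ avoids. Since $U_a$ is connected and $\Sigma$ is one-dimensional, the closure of $U_a$ contains at most two of the $p_i$. Hence $X_{U_a}$ meets at most two of the surfaces, say $\Sigma_i$ and $\Sigma_j$ (possibly with $i=j$). The chart $Q_a:=(M_i\cup M_j)\cap X_{U_a}$ factors through $U_a$ by Theorem \ref{theo:germs}~(a). Taking the disjoint union over the finitely many $a$ that occur, we obtain the chart $Q:=\bigsqcup_aQ_a\to\bigsqcup_aU_a\to N$.
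\sk

{\em Step 3: Filling in the points $p_i$.} Choose \eqref{eqn:neighborhoods} for all $i$, so small that $J_{M_i}(S_i)\cap\Sigma_i\subseteq N$. Put $U':=N\setminus J_N(\bigcup_iS_i)$. Lemma \ref{lem:complement} gives $\Sigma_i\subseteq X_{U'}\cup N$ for all $i$. We obtain $P$ by applying Lemma \ref{lem:add} to the chart $Q\cap(X_{U'}\cup N)$ and to $V=\bigcup_iV_i$.
\end{proof}

\begin{theo}\label{theo:2d}
Let $m=2$. For $\CC=\Locf$, the derived counit of the Quillen adjunction \eqref{eqn:adjunction} is a weak equivalence, and the derived unit is a weak equivalence on every theory that satisfies the homotopy time-slice axiom. On both $\Locf$ and $\Locc$, every homotopy AQFT that satisfies the homotopy time-slice axiom is connected by a zig-zag of weak equivalences of homotopy AQFTs to one that satisfies the strict time-slice axiom.
\end{theo}
\begin{proof}
Let $\CC=\Locf$. The derived unit of \eqref{eqn:adjunction} is adjoint to a natural map
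\begin{equation}
c_\AAA\,:\,\bbL\Lan_L\AAA~\longrightarrow~\bbL L_!\AAA
\end{equation}
in the $\infty$-category of functors $\DD\to\dgAlg_\bbK$. We claim that $c_\AAA$ is an equivalence for every $\AAA\in\AQFT_\infty(\CC)$.

In characteristic $0$, the model category of algebras in $\Ch_\bbK$ over an operad in sets presents the $\infty$-category of its algebras \cite[Theorem 4.1.1]{Hinich}. In the latter, geometric realizations are computed on underlying complexes, and every algebra is a geometric realization of free ones \cite[Propositions 3.2.3.1 and 4.7.3.14]{Lurie}. Both sides of $c$ therefore preserve geometric realizations, and we may assume that $\AAA$ is free. Since complexes are equivalent to their homologies, we may take it to be free on homogeneous generators $e_g\in\AAA(M_g)$ with zero differential.

In the notation of Appendix \ref{app:koszul}, we then have $\AAA(A)=\bbK\langle\Gamma_A\rangle$. The graph $\Gamma_A$ has vertices $(g,f)$ with $f\in\CC(M_g,A)$, and its edges are given by $\perp$. Indeed, this functor satisfies Einstein causality and has the required universal property. In the same way $L_!\AAA(N)=\bbK\langle\Gamma'_N\rangle$, where $\Gamma'_N$ is defined using $\DD$.

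The value of $\bbL\Lan_L\AAA$ at $N$ is a homotopy colimit of the $\AAA(A)$. It can be formed in dg-algebras that are graded by word length and equal to $\bbK$ in weight $0$, because forgetting this grading preserves colimits, cofibrations and weak equivalences. On such algebras the reduced bar construction $\overline{\mathrm{B}}$ detects quasi-isomorphisms, by induction on the weight. It also preserves homotopy colimits, being a shift of the left derived functor of indecomposables, see \cite{LodayVallette}. By Lemma \ref{lem:koszul}, the claim thus reduces to showing that
\begin{equation}\label{eqn:cliques}
\bbL\Lan_L\,\Cl_n(\Gamma_{(-)})~\longrightarrow~\Cl_n(\Gamma'_{(-)})
\end{equation}
is a weak equivalence of $\Ch_\bbK$-valued functors for each $n\geq1$. Now
\begin{equation}
\Cl_n(\Gamma_{(-)})\,=\,\Big(\bigoplus_{g_1,\dots,g_n}\bbK\big[\CC(M_{g_1}\sqcup\dots\sqcup M_{g_n},-)\big]\,[e_{g_1}|\cdots|e_{g_n}]\Big)^{\mathfrak{S}_n}
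\end{equation}
consists of the invariants of the symmetric group $\mathfrak{S}_n$ in a sum of shifted representables, so it is a retract of that sum. Its derived Kan extension is therefore obtained by replacing $\CC$ with $\DD$. By Proposition \ref{propo:flag}, \eqref{eqn:cliques} is an isomorphism. This proves the claim.

If $\AAA$ satisfies the homotopy time-slice axiom, then $\AAA\to L^\ast\bbL\Lan_L\AAA$ is an equivalence by Theorem \ref{theo:functors}. Its composite with $L^\ast c_\AAA$ is the derived unit of \eqref{eqn:adjunction}. The statement about the counit follows from the triangle identity, because $L^\ast$ reflects weak equivalences.

Finally, a theory on $\Locc$ extends to $\Locf$ by $\AAA(\bigsqcup_iM_i):=\bigotimes_i\AAA(M_i)$. A morphism acts by multiplying the images of those factors that land in the same component, which commute by Einstein causality. The extension inherits Einstein causality and, by the K\"unneth theorem, the homotopy time-slice axiom. Rectify it and restrict the resulting zig-zag to $\Locc$.
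\end{proof}

\begin{rem}
For $m=2$ and $\CC=\Locf$, Theorem \ref{theo:2d} is the statement about the derived unit that was proposed at the end of \cite[Section 3]{BFS}. It shows that $L^\ast$ identifies the homotopy theory of AQFTs on $\DD$ with that of AQFTs on $\CC$ satisfying the homotopy time-slice axiom, which is the global form of strictification studied in \cite{BCS}. The dimension entered only in Step 2 of the proof of Proposition \ref{propo:flag}.
\end{rem}


\appendix

\section{\label{app:koszul}Partially commutative algebras}
Let $\Gamma$ be a simple graph, possibly infinite, whose vertices carry degrees. We denote by $\bbK\langle\Gamma\rangle$ the free graded algebra on the vertices modulo the graded commutators of adjacent vertices. It has a second grading, called weight, by word length. Its reduced bar construction $\overline{\mathrm{B}}\,\bbK\langle\Gamma\rangle$ is spanned by the symbols $[w_1|\cdots|w_r]$ with $r\geq1$ and $w_i$ monomials of positive weight. Let $\Cl_n(\Gamma)$ be the span of the graded symmetrizations of the symbols $[x_1|\cdots|x_n]$, where $x_1,\dots,x_n$ are pairwise adjacent vertices. These are cycles, and the inclusion of $\Cl_n(\Gamma)$ is natural for degree-preserving graph homomorphisms. The following is a form of the Koszul property due to Fr\"oberg \cite{Froberg}. We recall a standard combinatorial proof.

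\begin{lem}\label{lem:koszul}
The inclusion of $\Cl_n(\Gamma)$ into the weight $n$ part of $\overline{\mathrm{B}}\,\bbK\langle\Gamma\rangle$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Up to signs, the elements $w$ of the partially commutative monoid of $\Gamma$ \cite{CartierFoata} form a basis of $\bbK\langle\Gamma\rangle$. The bar complex splits according to the product $w=w_1\cdots w_r$. Give the $n$ letters of $w$ the partial order generated by the order of appearance of those pairs that are not joined by an edge. Factorizations of $w$ correspond to chains of non-empty proper order ideals. The summand of $w$ is therefore a shift of the reduced chain complex of the poset of these ideals.

If the set $I_0$ of minimal letters is a proper subset, then $I\supseteq I\cap I_0\subseteq I_0$ contracts this poset. Otherwise the letters are pairwise adjacent, and the poset is the subdivided boundary of an $(n-1)$-simplex. Its fundamental cycle is the symmetrization of $[x_1|\cdots|x_n]$.
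\end{proof}


\end{document}
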